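\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\RS}{\widehat{\mathbb C}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\overline}
\newcommand{\CNED}{\mathit{CNED}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Rigidity and stability for convex shapes]{Conformal rigidity and stability for domains with prescribed convex shapes}
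\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the rigidity theory of circle domains to domains whose complementary components are homothetic to prescribed convex sets, and we make it quantitative. For uniformly fat shapes, a cofat domain with $\CNED$ point components has exactly one normalized conformal map onto such a domain. For an arbitrary domain, the maps that correspond to two choices of uniformly fat shapes are in natural bijection, so rigidity does not depend on the shapes. On a circle domain with $\CNED$ point components, every normalized conformal map $f$ satisfies a sharp bound for the Dirichlet integral of $f(z)-z$ by the isoperimetric deficits of the complementary components of its image. For arbitrary convex bodies, uniqueness persists if the point components have $\sigma$-finite length, but it can fail if they are only removable.
\end{abstract}
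\maketitle

\section{Introduction}

A \textit{circle domain} is a domain in the Riemann sphere $\RS$ whose complementary components are closed disks or points. It is \textit{conformally rigid} if only M\"obius transformations map it conformally onto circle domains. Rigidity is the uniqueness half of Koebe's uniformization problem; a solution of the existence half was recently announced by OpenAI \cite{OAIa}. Rigidity was proved by He--Schramm for countably connected domains \cite{HS93} and for boundaries of $\sigma$-finite length \cite{HS94}, and by Ntalampekos--Younsi \cite{NY} under a quasihyperbolic condition. He and Schramm conjectured that it is equivalent to conformal removability of the boundary. Rajala \cite{Raj} showed that removability is not necessary.

The sufficient conditions above are all covered by a theorem of Ntalampekos \cite[Theorem 1.2]{Nta23}: a circle domain is rigid if it has \textit{$\CNED$ point components}. By this we mean that each compact set of point components of the complement is countably negligible for extremal distance; see Section \ref{s:cned}. Very recently, OpenAI \cite{OAIb} proved that a removable boundary implies rigidity. Building on that work, Ntalampekos showed that a compact set is $\CNED$ exactly when it is conformally removable, and hence that removability of the compact sets of point components implies rigidity \cite[Theorems 1.5 and 1.10]{Nta26}. Our proofs do not depend on these preprints, but in view of them ``$\CNED$'' may be read as ``conformally removable'' throughout.

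These theorems are confined to round disks, and they give no information on a map whose image is only close to being a circle domain. We remove both restrictions.

All domains in this paper contain $\infty$. A conformal map $f$ is \textit{normalized} if $f(z)=z+O(1/z)$ at $\infty$. We write $\cC(\Omega)$ for the family of components of $\Omega^c=\RS\setminus\Omega$, and $f^*(b)$ for the component of $f(\Omega)^c$ that corresponds to $b\in\cC(\Omega)$. Area is denoted by $|\cdot|$. A compact set $K$ is \textit{$\tau$-fat} if $|K\cap B(x,r)|\geq\tau r^2$ for $x\in K$ and $0<r\leq\diam K$. A domain is \textit{cofat} if its complementary components are $\tau$-fat for a common $\tau>0$.

\begin{definition}
A \textit{shape assignment} on $\Omega$ is a family $P=(P_b)_{b\in\cC(\Omega)}$ of compact convex sets, each with more than one point. It is \textit{fat} if these sets are $\tau$-fat for a common $\tau>0$. A \textit{$P$-map} is a normalized conformal map $f$ on $\Omega$ such that each $f^*(b)$ has the form $a_b+\lambda_bP_b$ with $a_b\in\C$ and $\lambda_b\geq0$. The set of $P$-maps is denoted by $\cK(\Omega,P)$.
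\end{definition}

If all $P_b$ are disks, then a circle domain $\Omega$ is rigid precisely when $\cK(\Omega,P)$ has one element. Thus our first result contains the rigidity theorems quoted above.

\begin{theorem}[Rigidity]\label{t:rigidity}
Let $\Omega$ be a cofat domain with $\CNED$ point components. Then for every fat shape assignment $P$ there is exactly one $P$-map of $\Omega$.
\end{theorem}

Existence is due to Schramm \cite{Sch}; the new assertion is uniqueness. For finitely connected domains uniqueness goes back to Shiffman \cite{Shi}. Note that the reflections used in \cite{HS94,NY,Nta23} are not available for general shapes.

The second result has no hypothesis on the domain.

\begin{theorem}[Change of shapes]\label{t:change}
Let $\Omega$ be any domain and let $P,Q$ be fat shape assignments. Given $f\in\cK(\Omega,P)$, list the non-degenerate components $p_1,p_2,\dots$ of $f(\Omega)^c$ by non-increasing diameter, and let $g_n$ be the $Q$-map of $\RS\setminus\bigcup_{j\leq n}p_j$. Then $g_n\circ f$ converges locally uniformly in $\Omega$, and
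\[
f\mapsto\lim_{n\to\infty}g_n\circ f
\]
is a bijection from $\cK(\Omega,P)$ onto $\cK(\Omega,Q)$. Its inverse is obtained by exchanging $P$ and $Q$.
\end{theorem}

In particular, a domain is conformally equivalent to a rigid circle domain if and only if it has a unique $P$-map for one fat assignment $P$, and then this holds for all of them. For example, Rajala's domain has a unique normalized map onto a domain bounded by points and axis-parallel squares, although its boundary is not removable.

Next we return to circle domains. Let $L(q)$ be the perimeter of the convex hull of a compact set $q$. The \textit{isoperimetric deficit} $L(q)^2/4\pi-|q|$ is non-negative and vanishes only for disks and points.

\begin{theorem}[Stability]\label{t:stability}
Let $U$ be a circle domain. For a normalized conformal map $f\colon U\to V$, consider the inequality
\begin{equation}\label{e:stability}
\int_U|f'-1|^2\leq\sum_{q\in\cC(V)}\left(\frac{L(q)^2}{4\pi}-|q|\right).
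\end{equation}
\begin{enumerate}[\upshape(i)]
\item If $U$ has $\CNED$ point components, then \eqref{e:stability} holds for every $f$.
\item $U$ is rigid if and only if \eqref{e:stability} holds for every $f$ with cofat image.
\end{enumerate}
In neither statement can the right-hand side be multiplied by a constant less than $1$.
\end{theorem}

Part (i) assumes nothing about $V$, and \cite[Theorem 1.2]{Nta23} is the case where the right-hand side vanishes. We do not prove \eqref{e:stability} for all targets on all rigid domains.

One would like to drop fatness from Theorem \ref{t:rigidity}. Existence then fails, by an example of Schramm with segments (see \cite{Roh}). Uniqueness survives under the length condition of He--Schramm.

\begin{theorem}[Arbitrary convex shapes]\label{t:length}
Let $P$ be any shape assignment on a domain $\Omega$ and let $f,g\in\cK(\Omega,P)$. Suppose that $f(\Omega)^c$ and $g(\Omega)^c$ have countably many non-degenerate components, and that the point components of $f(\Omega)^c$ form a set of $\sigma$-finite length. Then $f=g$.
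\end{theorem}

The countability assumption is automatic if each $P_b$ has interior. All assumptions are automatic if $\Omega$ is countably connected. On the other hand, Theorems \ref{t:rigidity} and \ref{t:length} do not have the obvious common generalization.

\begin{prop}\label{p:example}
Let $\omega$ be a gauge function with $\omega(t)/t\to0$ as $t\to0$. There is a domain $U$ whose complementary components are countably many closed rectangles and the points of a compact set $E$, with the following properties. The set $E$ is conformally removable and $\CNED$, and $\cH^\omega(E)=0$. Some normalized conformal map of $U$ other than the identity takes each rectangle to a homothetic rectangle and each point of $E$ to a point.
\end{prop}

The proofs compare a flux with an area by slicing along horizontal and vertical lines. Arguments of this kind were used by Bonk \cite{Bon} for finitely many squares and in the last step of \cite{OAIb} for circle domains. Here the flux through a convex component is bounded by a mixed area. The main new tool is Proposition \ref{p:comparison}, which compares a $P$-map with a finitely connected approximation, with a constant independent of the connectivity. Section \ref{s:approx} treats these approximations by Schramm's method. Theorems \ref{t:rigidity} and \ref{t:change} are proved in Section \ref{s:rigidity}, Theorems \ref{t:stability} and \ref{t:length} in Section \ref{s:mixed}, and Proposition \ref{p:example} in Section \ref{s:example}.

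\section{Preliminaries}

We use the Euclidean metric. The open $t$-neighborhood of a set $A$ is $N_t(A)$, and its closure is $A^t$. A curve and its trace are denoted by the same letter. The Hausdorff content $\cH^1_\infty$ is countably subadditive, is at most the diameter, and equals the diameter on continua. We write $\cN(U)$ for the family of non-degenerate members of $\cC(U)$. Shape assignments are carried along by conformal maps, and are restricted to subfamilies of components, without change of notation. The letter $C$ stands for constants that depend at most on the fatness constant $\tau$.

\subsection{Normalized maps}

Let $f\colon U\to V$ be a normalized conformal map. For $A\subset\C$, let $f^*(A)$ be the union of $f(A\cap U)$ and of the sets $f^*(p)$ with $p\in\cC(U)$ and $p\cap A\neq\emptyset$. We use the following standard facts; see \cite[Chapters II and V]{Gol} and \cite[Section 3]{Nta23}.

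\begin{enumerate}[label=(N\arabic*)]
\item\label{n:area} The normalized conformal maps of $U$ form a compact family. If $U^c\subset\br B(0,R)$, then $V^c\subset\br B(0,2R)$ and, by the area theorem,
\[
\int_{U\cap B(0,r)}|f'|^2+|V^c|\leq\pi r^2\quad\text{for }r>R.
\]
\item\label{n:usc} The map $f$ induces a homeomorphism between the spaces obtained by collapsing each complementary component to a point. Hence $f^*$ preserves compact sets and continua. Moreover, for $p\in\cC(U)$ and $\eps>0$ we have $f^*(N_t(p))\subset N_\eps(f^*(p))$ when $t$ is small.
\item\label{n:hull} If $B\subset\C$ is an open disk, then $f^*(\br B)\subset\conv f^*(\partial B)$. Indeed, by \ref{n:usc} the set $f^*(\br B)\setminus f^*(\partial B)$ is open, so $f^*(\partial B)$ contains the boundary of the compact set $f^*(\br B)$.
\item\label{n:kernel} Let $f_n$ be normalized conformal maps of domains $U_n$ that eventually contain each compact subset of $U$, and suppose that $f_n\to f$ locally uniformly in $U$. If $p_n\in\cC(U_n)$, $p_n\to p\in\cC(U)$, and $f_n^*(p_n)\to q$ in the Hausdorff metric, then $q\subset f^*(p)$. This is seen by surrounding $p$ with Jordan curves in $U$. Suppose also that $q$ is convex and that a fixed neighborhood of $p$ meets $U^c$ only in $p$ and, for large $n$, meets $U_n^c$ only in $p_n$. Then $q=f^*(p)$, by the kernel theorem for a ring around $p$.
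\end{enumerate}

We also use the theorem of Brandt \cite{Bra} and Harrington \cite{Har}: \textit{a finitely connected domain without point components has a $P$-map for every shape assignment $P$.}

\subsection{Fat sets and mixed areas}

Consider a family of disjoint non-degenerate $\tau$-fat continua $p$. For each of them fix a closed disk $B_p$ of radius $2\diam p$ centered in $p$.

\begin{enumerate}[label=(F\arabic*)]
\item\label{f:count} If all the sets $p$ meet a closed disk of radius $r$, then $\sum_p\min\{r,\diam p\}^2\leq Cr^2$. This follows by adding areas in the doubled disk.
\item\label{f:bojarski} If $a_p\geq0$ and $\rho=\sum_pa_p(\diam p)^{-1}\chi_{B_p}$, then $\int\rho^2\leq C\sum_pa_p^2$. This is Bojarski's lemma; see \cite[Lemma 2.1]{Nta23}.
\end{enumerate}

For a compact convex set $p$ and a compact set $q$, let $M(p,q)$ be the mixed area of $p$ and $\conv q$; see \cite[Chapter 5]{Schn}. If $p$ has interior and outer unit normal $\nu$, then
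\[
2M(p,q)=\int_{\partial p}H_q(\nu)\,ds,\quad\text{where }H_q(\nu)=\max_{w\in q}w\cdot\nu.
\]
In each argument, $M$ is continuous, monotone, translation invariant, and homogeneous of degree one. Also $M(p,p)=|p|$. It follows that $M(p,q)\leq\pi\diam p\diam q$, that $2M(p,q)=rL(q)$ if $p$ is a disk of radius $r$, and that
\begin{equation}\label{e:homothetic}
2M(p,q)=2\lambda\mu|K|\leq|p|+|q|\quad\text{if }p=a+\lambda K,\ q=b+\mu K,
\end{equation}
where $K$ is compact and convex and $\lambda,\mu\geq0$.

Given a normalized conformal map $f$ of $U$, its \textit{filling} $F\colon\C\to\C$ equals $f$ on $U$, and on each $p\in\cC(U)$ it equals the lexicographically least point of $f^*(p)$. By \ref{n:usc}, $F$ is Borel and locally bounded. If $p\in\cC(U)$ is convex and $q=f^*(p)$, then as $t\to0$ we have
\begin{equation}\label{e:flux}
F\cdot\nu\leq H_q(\nu)+o(1)\ \text{ uniformly on }\partial p^t,\qquad\int_{\partial p^t}H_q(\nu)\,ds\to2M(p,q).
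\end{equation}
Let $\cL$ be the set of horizontal and vertical lines, with Lebesgue measure on each of the two families. A line $\ell\in\cL$ is oriented by $e_\ell=1$ or $e_\ell=i$.

\begin{lemma}\label{l:slicing}
Suppose that $U^c\subset B(0,r)$, and let $J$ be a finite family of convex members of $\cC(U)$. Set $D_t=B(0,r)\setminus\bigcup_{p\in J}p^t$. Then
\[
2\pi r^2-2\sum_{p\in J}M(p,f^*(p))\leq\liminf_{t\to0}\int_{\cL}\sum_{(x,y)}\re\frac{F(y)-F(x)}{e_\ell}\,d\ell,
\]
where $(x,y)$ ranges over the components of $\ell\cap D_t$.
\end{lemma}

\begin{proof}
For small $t$ the integral equals the outward flux $\int_{\partial D_t}F\cdot\nu\,ds$. By the Laurent expansion of $f$, the outer circle contributes $2\pi r^2$. The other boundary curves are handled by \eqref{e:flux}.
\end{proof}

\subsection{\texorpdfstring{\textit{CNED}}{CNED} sets and regular maps}\label{s:cned}

A set $K$ is $\CNED$ if, for any two disjoint continua, the conformal modulus of the family of curves joining them equals that of the subfamily of curves meeting $K$ in a countable set. We need only the following property, established in \cite{Nta24}.

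\begin{theorem}[see {\cite[Theorem 2.2]{Nta23}}]\label{t:detour}
Let $K\subset\C$ be a compact $\CNED$ set, $Z$ a countable set, and $\rho\in L^2_{\mathrm{loc}}(\C)$ a non-negative Borel function. Outside a family of modulus zero, each rectifiable curve $\gamma$ in $\C$ with distinct endpoints outside $K$ has the following property. For every $\eps>0$ there is a simple rectifiable curve $\widetilde\gamma\subset N_\eps(\gamma)\setminus Z$ with the same endpoints, such that $\widetilde\gamma\cap K$ is countable and $\int_{\widetilde\gamma\setminus\gamma}\rho\,d\cH^1<\eps$.
\end{theorem}

The clause about $Z$ comes from the last sentence of the cited statement, because the non-constant curves that meet $Z$ have modulus zero.

We call a normalized conformal map $f$ of a cofat domain $U$ \textit{regular} if there is a non-negative Borel function $\rho_0\in L^2(\C)$ such that
\begin{equation}\label{e:regular}
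\diam f^*(\gamma)\leq\int_\gamma|f'|\chi_U\,ds+3\sum_{\substack{p\in\cN(U)\\p\cap\gamma\neq\emptyset}}\diam f^*(p)
\end{equation}
for every non-constant rectifiable curve $\gamma$ in $\C$ with $\int_\gamma\rho_0\,ds<\infty$. The next lemma is \cite[Theorem 3.1]{Nta23} without the assumption that the boundary components are Jordan curves or points. We repeat the argument given there, to show that this assumption is not needed.

\begin{lemma}\label{l:regular}
Let $U$ be a cofat domain with $\CNED$ point components and let $f\colon U\to V$ be a normalized conformal map with $\sum_{q\in\cC(V)}(\diam q)^2<\infty$. Then $f$ is regular.
\end{lemma}

\begin{proof}
Write $\cN(U)=\{p_i\}$ and $a_i=\diam f^*(p_i)$. For $n\geq1$, choose an open neighborhood $W_{i,n}$ of $p_i$, within distance $\diam(p_i)/2n$ of $p_i$, such that $\diam f^*(W_{i,n})\leq a_i+2^{-i}/n$. The compact set $K_n=U^c\setminus\bigcup_iW_{i,n}$ is $\CNED$. By \ref{f:bojarski},
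\[
\rho_m=2\sum_{i\geq m}\frac{a_i+2^{-i}}{\diam p_i}\chi_{B_{p_i}}\in L^2(\C),\quad m\geq1.
\]
Let $Z$ be the countable set of point components with non-degenerate image. We discard the non-constant curves that meet $Z$, the curves on which $\rho_1$ is not integrable, and the exceptional curves of Theorem \ref{t:detour} for $K_n$, $Z$, and $|f'|\chi_U+\rho_1$, $n\geq1$. These form a family of modulus zero, so some $\rho_0\in L^2(\C)$ has infinite integral over each of them. If $\int_\gamma\rho_0\,ds<\infty$, then no subcurve of $\gamma$ has been discarded.

Suppose first that such a curve $\gamma$ has distinct endpoints $x,y\in U$. Take $m$ so large that $\diam B_{p_i}<|x-y|$ for $i\geq m$, and let $\widetilde\gamma$ correspond to $K_n$ and $\eps$. The continuum $f^*(\widetilde\gamma)$ is covered by $f(\widetilde\gamma\cap U)$, a countable set, and the sets $f^*(W_{i,n})$ for which $W_{i,n}$ meets $\widetilde\gamma$. For such $i\geq m$, the curve $\widetilde\gamma$ has length at least $\diam(p_i)/2$ in $B_{p_i}$. Therefore
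\[
|f(x)-f(y)|\leq\int_\gamma(|f'|\chi_U+\rho_m)\,ds+\eps+\sum_{\substack{i<m\\W_{i,n}\cap N_\eps(\gamma)\neq\emptyset}}(a_i+2^{-i}/n).
\]
Letting $\eps\to0$, then $n\to\infty$, and then $m\to\infty$, we get
\begin{equation}\label{e:endpoints}
|f(x)-f(y)|\leq\int_\gamma|f'|\chi_U\,ds+\sum_{p_i\cap\gamma\neq\emptyset}a_i.
\end{equation}

For a general $\gamma$, let $w\in f^*(\gamma(s))$ and $w'\in f^*(\gamma(s'))$ with $s\leq s'$. If $\gamma([s,s'])$ misses $U$, then $w,w'$ lie in one component of $V^c$. Otherwise apply \eqref{e:endpoints} between parameters in $[s,s']\cap\gamma^{-1}(U)$ that tend to the infimum and the supremum of this set. By \ref{n:usc}, the corresponding values of $f$ accumulate in $f^*(\gamma(s))$ and $f^*(\gamma(s'))$. Since $\gamma$ avoids $Z$, the diameter of each of these two sets is at most the sum in \eqref{e:endpoints}. In both cases $|w-w'|$ is bounded as in \eqref{e:regular}.
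\end{proof}

\section{Finitely connected approximations}\label{s:approx}

This section follows the length--area method by which Schramm \cite{Sch} uniformized cofat domains. We give proofs because we need to follow the individual components along the approximation.

\begin{lemma}\label{l:circle}
Let $g$ be a normalized conformal map between finitely connected $\tau$-cofat domains $W$ and $g(W)$, where $W^c\subset\br B(0,R)$. Let $|x|\leq R$, $r_1\leq R$, and $0<r_{k+1}<r_k/2$ for $k<N$. Let $p$ be a member of $\cC(W)$ or the empty set. Suppose that no member of $\cC(W)$ other than $p$ meets two of the annuli $A_k=\{r_k\leq|z-x|\leq2r_k\}$, $k\leq N$. Then some circle $S$ with center $x$ and radius in $[r_N,2r_1]$ satisfies $\cH^1_\infty(g^*(S\setminus p))\leq CR/\sqrt N$.
\end{lemma}

\begin{proof}
By \ref{n:area} and \ref{f:count}, there is $k$ such that
\[
\int_{A_k\cap W}|g'|^2+\sum_{b\neq p,\ b\cap A_k\neq\emptyset}(\diam g^*(b))^2\leq CR^2/N,
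\]
where $b$ ranges over $\cC(W)$. For $S=\partial B(x,t)$, the content in question is at most
\[
\int_{S\cap W}|g'|\,ds+\sum_{b\neq p,\ b\cap S\neq\emptyset}\diam g^*(b).
\]
Average over $t\in[r_k,2r_k]$. Each $b$ occurs for a set of radii of length at most $\min\{r_k,\diam b\}$. By the Cauchy--Schwarz inequality and \ref{f:count}, the average is at most $CR/\sqrt N$.
\end{proof}

\begin{prop}\label{p:limit}
Let $U$ be a cofat domain with $\cN(U)=\{p_1,p_2,\dots\}$, and let $P$ be a fat shape assignment. Let $f_n$ be a $P$-map of $U_n=\RS\setminus\bigcup_{j\leq n}p_j$, and set $q_{n,j}=f_n^*(p_j)$. Suppose that $f_n\to f$ in $U$ along a subsequence. Then the following hold along that subsequence.
\begin{enumerate}[\upshape(i)]
\item $q_{n,j}\to f^*(p_j)$ for each $j$, and $f^*$ takes point components to points. In particular, $f$ is a $P$-map.
\item For each $\delta>0$ there is $m$ such that $\diam q_{n,j}<\delta$ whenever $m<j\leq n$.
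\item Each $f^*(p_j)$ is non-degenerate.
\end{enumerate}
\end{prop}

Here and below $\cN(U)$ may be finite or empty, in which case $U_n$ is eventually constant.

\begin{proof}
Fix $R$ with $U^c\subset\br B(0,R)$.

(i) Let $x\in p\in\cC(U)$, let $N\geq1$, and put $\eps=CR/\sqrt N$. Only finitely many $p_j$ have diameter above a given positive number. We can therefore choose $r_1,\dots,r_N$ successively so that no $p_j\neq p$ meets two of the annuli of Lemma \ref{l:circle}. These radii do not depend on $n$.

If $p=\{x\}$, the lemma and \ref{n:hull} give $\diam f_n(U\cap B(x,r_N))\leq\eps$. The same holds for $f$. As $N$ is arbitrary, $f$ has a limit at $x$.

If $p=p_j$, we take $4r_1<\diam p$, so that the circle $S$ given by the lemma meets $p$. For $n\geq j$ the set $f_n^*(S)=q_{n,j}\cup f_n^*(S\setminus p)$ is a continuum, and hence it lies in the convex set $q_{n,j}^\eps$. By \ref{n:hull}, so does $f_n(U\cap B(x,r_N))$. Thus, if $q$ is any subsequential limit of $q_{n,j}$, then all cluster values of $f$ at $x$ belong to $q$.

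Every point of $\partial f^*(p)$ is a cluster value of $f$ at a point of $p$. So $f^*(p)$ is a point in the first case, and $f^*(p)\subset q$ in the second, since $q$ is convex. The reverse inclusion is given by \ref{n:kernel}.

(ii) Otherwise there are $n_k\geq j_k\to\infty$ with $\diam q_{n_k,j_k}\geq\delta$. These sets are convex, uniformly fat, and uniformly bounded, so infinitely many of them contain a common open disk $B$. Then $B$ misses $f(U)$, and by (i) it lies in some $f^*(p_j)$. Hence $q_{n,j}$ meets $B$ for large $n$, which contradicts the disjointness of $q_{n_k,j}$ and $q_{n_k,j_k}$.

(iii) Suppose that $f^*(p_j)=\{y\}$. We choose annuli about $y$ successively. Given $r_k$, by (i) and (ii) the sets $q_{n,i}$ with $i\neq j$ and diameter at least $r_k/2$ stay at distance at least some $d>0$ from $y$ for large $n$. Take $2r_{k+1}<\min\{d,r_k/2\}$. For large $n$ we have $q_{n,j}\subset B(y,r_N)$, and no $q_{n,i}$ meets two annuli. Lemma \ref{l:circle} and \ref{n:hull}, applied to $f_n^{-1}$, give $\diam p_j\leq CR/\sqrt N$. This is false for large $N$.
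\end{proof}

\section{Rigidity and change of shapes}\label{s:rigidity}

Ntalampekos--Rajala \cite[Theorem 6.1]{NR} showed that a conformal map between circle domains that satisfies a transboundary upper gradient inequality is a M\"obius transformation. The following estimate plays that role for general shapes.

\begin{prop}\label{p:comparison}
Let $W$ be a $\tau$-cofat domain with $W^c\subset\br B(0,R)$, let $P$ be a $\tau$-fat shape assignment, and let $h$ be a regular $P$-map of $W$. Let $J\subset\cN(W)$ be finite and $J'=\cN(W)\setminus J$. Suppose that $\diam s\leq2\diam p$ for all $s\in J'$ and $p\in J$. Then each $P$-map $g$ of $W_J=\RS\setminus\bigcup_{p\in J}p$ satisfies
\[
\int_W(|h'|-|g'|)^2\leq CR\left(\sum_{s\in J'}(\diam h^*(s))^2\right)^{1/2}.
\]
\end{prop}

\begin{proof}
Set $a_s=\diam h^*(s)$ for $s\in J'$ and $A=(\sum a_s^2)^{1/2}$. Let $G=g(W_J)$. Its complementary components are the convex sets $d_p=g^*(p)$, $p\in J$.

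\step{The small components.}
For $\ell\in\cL$ define
\[
T(\ell)=\sum_\alpha\ \sum_{\substack{s\in J'\\g(s)\cap\alpha\neq\emptyset}}a_s,
\]
where $\alpha$ ranges over the components of $\ell\cap G$. We claim that
\begin{equation}\label{e:tail}
\int_{\cL}T(\ell)\,d\ell\leq CRA.
\end{equation}
The sets $g(s)$ need not be uniformly fat, so we estimate $T$ in the source. Put
\[
\rho=\sum_{s\in J'}\frac{a_s}{\diam s}\chi_{B_s}\quad\text{and}\quad b_p=\sup\{a_s:s\in J',\ B_s\cap p\neq\emptyset\},\quad p\in J,
\]
with $\sup\emptyset=0$. By \ref{f:bojarski}, $\|\rho\|_2\leq CA$. By \ref{f:count} and the assumption on diameters, each $B_s$ meets at most $C$ members of $J$. Hence $\sum b_p^2\leq CA^2$.

Fix $\alpha$, let $\gamma=g^{-1}(\alpha)$, and consider the sets $s\in J'$ that meet $\gamma$. Those with $\gamma\not\subset B_s$ contribute at most $\int_\gamma\rho$ to $T(\ell)$. Those with $\gamma\subset B_s$ have diameter at least $\diam(\gamma)/4$, so by \ref{f:count} there are at most $C$ of them. If there is one, then $\alpha$ is bounded and its initial point lies in some $d_p$. In that case $\gamma$ accumulates at $p$, so every closed disk $B_s$ containing $\gamma$ meets $p$, and $a_s\leq b_p$. By convexity, at most one $\alpha$ begins at a given $d_p$. We conclude that
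\[
T(\ell)\leq\int_{g^{-1}(\ell\cap G)}\rho\,|dz|+C\sum_{d_p\cap\ell\neq\emptyset}b_p.
\]
Integration and a change of variables give
\[
\int_{\cL}T(\ell)\,d\ell\leq2\int_{W_J}\rho|g'|+C\sum_{p\in J}b_p\diam d_p.
\]
Since $\rho$ vanishes outside $\br B(0,5R)$, the claim follows from the Cauchy--Schwarz inequality, \ref{n:area}, and \ref{f:count}.

\step{Slicing.}
Consider the normalized map $\phi=h\circ g^{-1}$ on $g(W)$, with filling $\Phi$. Each $d_p$ is a complementary component of $g(W)$, and $\phi^*(d_p)=h^*(p)$. Fix $r>2R$ and put $D_t=B(0,r)\setminus\bigcup_{p\in J}d_p^t$. Let $\rho_0$ be the function in the definition of regularity of $h$. The same change of variables shows that $\rho_0$ is integrable over $g^{-1}(\ell\cap G\cap B(0,r))$ for a.e.\ $\ell$. For such $\ell$, each component $(x,y)$ of $\ell\cap D_t$ satisfies
\[
|\Phi(y)-\Phi(x)|\leq\int_{[x,y]\cap g(W)}|\phi'|\,|dz|+3\sum_{\substack{s\in J'\\g(s)\cap[x,y]\neq\emptyset}}a_s.
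\]
Let $T_t(\ell)$ be the total of the last sums over all components $(x,y)$. Clearly $T_t\leq(\#J+1)T$. For fixed $\ell$ and small $t$, the line meets $d_p^t$ only if it meets $d_p$. Then each $\alpha$ contains at most one of the segments, so $T_t(\ell)\leq T(\ell)$. By Fatou's lemma, $\limsup_{t\to0}\int T_t\leq\int T$. Lemma \ref{l:slicing} and \eqref{e:tail} now yield
\[
2\pi r^2-2\sum_{p\in J}M(d_p,h^*(p))\leq2\int_{g(W)\cap B(0,r)}|\phi'|+CRA.
\]

\step{Comparison of areas.}
By \ref{n:area} and \eqref{e:homothetic},
\[
\int_{g(W)\cap B(0,r)}(|\phi'|^2+1)\leq2\pi r^2-\sum_{p\in J}(|h^*(p)|+|d_p|)\leq2\pi r^2-2\sum_{p\in J}M(d_p,h^*(p)).
\]
The last two displays imply that $\int_{g(W)\cap B(0,r)}(|\phi'|-1)^2\leq CRA$. It remains to let $r\to\infty$ and change variables by $g$.
\end{proof}

Two normalized conformal maps with $|h'|=|g'|$ are equal. So the case $J'=\emptyset$, together with Lemma \ref{l:regular}, shows that the maps $f_n$ in Proposition \ref{p:limit} are unique.

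\begin{proof}[Proof of Theorem \ref{t:rigidity}]
List $\cN(\Omega)$ by non-increasing diameter and let $f_n$ be as in Proposition \ref{p:limit}. A subsequence converges to a $P$-map $f$. Let $h$ be any $P$-map. Its image is cofat, so the diameters of the complementary components are square summable by \ref{f:count}, and $h$ is regular by Lemma \ref{l:regular}. Proposition \ref{p:comparison} with $J=\{p_j:j\leq n\}$ gives $\int_\Omega(|h'|-|f_n'|)^2\to0$. Hence $|h'|=|f'|$ and $h=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:change}]
Let $U=f(\Omega)$, with $U^c\subset\br B(0,R)$, and let $g$ be any subsequential limit of $g_n$ in $U$. Set $V=g(U)$, $q_j=g^*(p_j)$, and $q_{n,j}=g_n^*(p_j)$. By Proposition \ref{p:limit}, $g$ is a $Q$-map and $\cN(V)=\{q_j\}$. List $\cN(V)$ by non-increasing diameter in any way, let $J_m$ be the set of indices of the first $m$ members, and let $k_m$ be the $P$-map of $\RS\setminus\bigcup_{j\in J_m}q_j$. We claim that
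\begin{equation}\label{e:return}
k_m\to g^{-1}\quad\text{locally uniformly in }V.
\end{equation}

Fix $m$. By parts (i) and (ii) of Proposition \ref{p:limit}, for large $n$ we have $\diam q_{n,j}\leq2\diam q_{n,i}$ whenever $i\in J_m$, $j\notin J_m$, and $j\leq n$. Let $k_{n,m}$ be the $P$-map of $\RS\setminus\bigcup_{j\in J_m}q_{n,j}$. The map $g_n^{-1}$ is a $P$-map of $V_n=\RS\setminus\bigcup_{j\leq n}q_{n,j}$. It is regular by Lemma \ref{l:regular}, as $V_n$ has no point components. Proposition \ref{p:comparison} gives
\[
\int_{V_n}\bigl(|(g_n^{-1})'|-|k_{n,m}'|\bigr)^2\leq\eps_m\coloneqq CR\left(\sum_{j\notin J_m}(\diam p_j)^2\right)^{1/2}.
\]
The right-hand side does not depend on $n$. By \ref{n:kernel}, each subsequential limit of $k_{n,m}$ as $n\to\infty$ is a $P$-map of $\RS\setminus\bigcup_{j\in J_m}q_j$, so it equals $k_m$. Also $g_n^{-1}\to g^{-1}$ locally uniformly in $V$ along our subsequence. Fatou's lemma gives
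\[
\int_V\bigl(|(g^{-1})'|-|k_m'|\bigr)^2\leq\eps_m.
\]
The sets $J_m$ exhaust all indices, so $\eps_m\to0$ by \ref{f:count}. Thus every subsequential limit of $k_m$ equals $g^{-1}$, which proves \eqref{e:return}.

Now apply what we have just proved to $V$ and the limit $g^{-1}$ of the maps $k_m$, with $P$ and $Q$ exchanged. The conclusion is that the whole sequence $g_n$ converges to $g$, however components of equal diameter are ordered. So the correspondence $f\mapsto g\circ f$ is well defined. By \eqref{e:return}, the correspondence in the opposite direction takes $g\circ f$ back to $f$. By symmetry, the two are mutually inverse.
\end{proof}

\section{A mixed area inequality}\label{s:mixed}

Theorems \ref{t:stability} and \ref{t:length} are consequences of the following statement.

\begin{theorem}\label{t:mixed}
Let $U$ be a domain with convex complementary components and let $f\colon U\to V$ be a normalized conformal map. Then
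\begin{equation}\label{e:mixed}
\int_U|f'-1|^2+\sum_{p\in\cC(U)}\bigl(|p|+|f^*(p)|\bigr)\leq2\sum_{p\in\cC(U)}M(p,f^*(p))
\end{equation}
under each of the following assumptions.
\begin{enumerate}[\upshape(a)]
\item $U$ is cofat with $\CNED$ point components, and $\sum_{q\in\cC(V)}(\diam q)^2<\infty$.
\item $V$ is cofat, and $\cK(U,P)=\{\mathrm{id}\}$ for some fat shape assignment $P$.
\item $\cN(U)$ and $\cN(V)$ are countable, and the point components of $U^c$ form a set of $\sigma$-finite length.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be the filling of $f$. Expanding $|f'-1|^2$ and using \ref{n:area}, we see that \eqref{e:mixed} holds provided that, for all large $r$,
\begin{equation}\label{e:goal}
2\pi r^2-2\int_{U\cap B(0,r)}\re f'\leq2\sum_{p\in\cC(U)}M(p,f^*(p)).
\end{equation}

\step{Case (a).}
The map $f$ is regular by Lemma \ref{l:regular}. We claim that for a.e.\ $\ell\in\cL$, every segment $[x,y]\subset\ell$ satisfies
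\begin{equation}\label{e:segment}
\left|F(y)-F(x)-\int_{[x,y]\cap U}f'\,dz\right|\leq3\sum_{\substack{p\in\cN(U)\\p\cap[x,y]\neq\emptyset}}\diam f^*(p).
\end{equation}
Take $\ell$ on which $\rho_0$ and $|f'|\chi_U$ are locally integrable. Choose finitely many disjoint compact intervals in $(x,y)\cap U$ that carry all but $\eps$ of the integral of $|f'|\chi_U$ over $[x,y]$. On these intervals, the increment of $F$ is the integral of $f'$. On the closures of the remaining intervals, apply \eqref{e:regular}. By convexity, no member of $\cC(U)$ meets two of them. Letting $\eps\to0$ gives \eqref{e:segment}.

Let $J\subset\cN(U)$ be finite, and let $T(\ell)$ be the sum of $\diam f^*(p)$ over the sets $p\in\cN(U)\setminus J$ that meet $\ell$. Insert \eqref{e:segment} into Lemma \ref{l:slicing}. As in the proof of Proposition \ref{p:comparison}, the total error on $\ell$ is at most $3(\#J+1)T(\ell)$, and it is at most $3T(\ell)$ for small $t$. Hence \eqref{e:goal} holds up to the error
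\[
3\int_{\cL}T(\ell)\,d\ell\leq6\sum_{p\in\cN(U)\setminus J}\diam p\,\diam f^*(p).
\]
Both sequences of diameters are square summable, so the error tends to $0$ as $J$ exhausts $\cN(U)$.

\step{Case (b).}
Write $\cN(V)=\{q_j\}$ and let $g_n$ be the $P$-map of $V_n=\RS\setminus\bigcup_{j\leq n}q_j$. By Proposition \ref{p:limit}, a subsequence converges to a $P$-map of $V$, which must be $f^{-1}$. Moreover, $p_{n,j}=g_n^*(q_j)$ converges to $p_j=(f^{-1})^*(q_j)$, and all other members of $\cC(U)$ are points with point images. Case (a) applies to $g_n^{-1}$ and gives
\[
\int_{g_n(V_n)}|(g_n^{-1})'-1|^2+\sum_{j\leq n}(|p_{n,j}|+|q_j|)\leq2\sum_{j\leq n}M(p_{n,j},q_j).
\]
By \ref{f:count}, the sums $\sum_j(\diam p_{n,j})^2$ are uniformly bounded and $\sum_j(\diam q_j)^2<\infty$. So the tails of the sum on the right are small uniformly in $n$, and the sum converges to $\sum_jM(p_j,q_j)$. Fatou's lemma on the left gives \eqref{e:mixed}.

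\step{Case (c).}
Let $\mathcal T$ be the class of compactly supported functions $\psi\in W^{1,1}(\C)$ with $0\leq\psi\leq1$. It is closed under products. Define
\[
\Lambda(\psi)=-\int_\C F\cdot\nabla\psi-2\int_U\psi\re f'.
\]
Since $\operatorname{div}F=2\re f'$ in $U$, we have $\Lambda(\psi)=0$ if $\psi$ vanishes near $U^c$. If $\psi_0\in\mathcal T$ is smooth and equals $1$ on $\br B(0,r)$, then $\Lambda(\psi_0)$ is the left-hand side of \eqref{e:goal}.

By assumption, $U^c$ is the union of countably many distinct sets $A_k$ of the following two kinds. A set of the first kind is a component $p$, and we put $c(p)=2M(p,f^*(p))$. A set $A$ of the second kind is a Borel set of finite length made of point components with point images, and we put $c(A)=0$. We will prove the following claim.

\smallskip
\textit{For each $A$ of either kind, $\psi\in\mathcal T$, and $\eps>0$, there is $\eta\in\mathcal T$ that equals $1$ on an open set containing $A$ and satisfies $\Lambda(\psi\eta)\leq c(A)+\eps$.}
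\smallskip

Granting this, define $\psi_k=\psi_{k-1}(1-\eta_k)$, where $\eta_k$ corresponds to $A_k$, $\psi_{k-1}$, and $2^{-k}\eps$. By compactness, some $\psi_n$ vanishes near $U^c$. Then
\[
\Lambda(\psi_0)=\sum_{k\leq n}\Lambda(\psi_{k-1}\eta_k)\leq\sum_kc(A_k)+\eps,
\]
and \eqref{e:goal} follows.

To prove the claim for a component $p$, let $q=f^*(p)$ and let $w\in q$ be the value of $F$ on $p$. Take $\eta=\min\{1,(2-\dist(\cdot,p)/t)_+\}$. Since $\int\nabla(\psi\eta)=0$, we may replace $F$ by $F-w$, and the coarea formula gives
\[
\Lambda(\psi\eta)=\frac1t\int_t^{2t}\!\int_{\partial p^u}\psi\,(F-w)\cdot\nu\,ds\,du-\int_{\C\setminus p}\eta\,(F-w)\cdot\nabla\psi-2\int_U\psi\eta\re f'.
\]
The last two terms tend to $0$ as $t\to0$, by dominated convergence. Since $H_{q-w}\geq0$ and $0\leq\psi\leq1$, by \eqref{e:flux} the first integrand is at most $H_{q-w}(\nu)+o(1)$. So the first term is at most $2M(p,q)+o(1)$.

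For a set $A$ of the second kind we use a covering argument in the manner of Besicovitch \cite{Bes}. The map $F$ is continuous at each point of $A$. Given $\delta\in(0,1)$, partition $A$ into Borel sets $A^{(m)}$, $m\geq1$, such that $|F-F(x)|\leq\delta$ on $B(x,1/m)$ for $x\in A^{(m)}$. Covering each piece separately, we find disks $B(x_i,r_i)$ that cover $A$ and satisfy
\[
r_i<\delta,\qquad\sum_ir_i\leq\lambda\coloneqq\cH^1(A)+1,\qquad|F-F(x_i)|\leq\delta\ \text{ on }B(x_i,2r_i).
\]
Put $\xi_i=\min\{1,(2-|z-x_i|/r_i)_+\}$ and $\theta_i=\xi_i\prod_{l<i}(1-\xi_l)$. For fixed $l$, the sum $\sum_{i>l}\xi_i\prod_{m<i,\,m\neq l}(1-\xi_m)$ telescopes and is at most $1$. Hence $\sum_i|\nabla\theta_i|\leq2\sum_i|\nabla\xi_i|$, and the integral of the right-hand side is at most $6\pi\lambda$. Thus $\eta=\sum_i\theta_i=1-\prod_i(1-\xi_i)$ belongs to $\mathcal T$, it equals $1$ on $\bigcup_iB(x_i,r_i)$, and
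\[
\left|\int F\cdot\nabla(\psi\eta)\right|=\left|\sum_i\int(F-F(x_i))\cdot\nabla(\psi\theta_i)\right|\leq\delta\bigl(\|\nabla\psi\|_1+6\pi\lambda\bigr).
\]
The set $\{\eta>0\}$ has area at most $4\pi\delta\lambda$. Therefore $\Lambda(\psi\eta)\to0$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:length}]
Apply case (c) to $g\circ f^{-1}$. By \eqref{e:homothetic}, the right-hand side of \eqref{e:mixed} is at most the finite sum on the left. Hence $(g\circ f^{-1})'=1$, and $f=g$ by the normalization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stability}]
If $p$ is a disk of radius $r\geq0$, then
\[
2M(p,q)-|p|=rL(q)-\pi r^2\leq L(q)^2/4\pi.
\]
So \eqref{e:mixed} implies \eqref{e:stability}. In (i) we may assume that the right-hand side of \eqref{e:stability} is finite. Since $\sum_q|q|<\infty$ and $L(q)\geq2\diam q$, case (a) applies. In (ii), case (b) applies if $U$ is rigid. Conversely, \eqref{e:stability} forces a normalized map onto a circle domain to be the identity.

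For sharpness, let $q=\{1-\eps\leq|z|\leq1,\ |\arg z|\leq\pi-\eps\}$. Its logarithmic capacity $c$ tends to $1$ as $\eps\to0$. There is a normalized conformal map from $\{|z|>c\}$ onto the complement of a translate of $q$. By the area theorem, the left-hand side of \eqref{e:stability} equals $\pi c^2-|q|$. Both sides tend to $\pi$.
\end{proof}

\section{An example}\label{s:example}

We prove Proposition \ref{p:example}. The idea comes from the classical distinction between minimal and non-minimal slit domains. Very flat rectangles allow a function of finite energy to increase in the horizontal direction mostly on $E$, although $E$ by itself is removable.

\step{Construction.}
For $s,\delta\in(0,1)$ let $G(s,\delta)=\bigcup_{k\in\mathbb Z}(ks,(k+\delta)s)$. Start with $X_0=Y_0=[0,1]$ and $\varphi_0(x)=\min\{1,x_+\}$. Suppose that $X_n,Y_n$ are finite unions of compact intervals and that $\varphi_n\colon\mathbb R\to[0,1]$ is continuous and piecewise affine. We choose $\delta_n,s_n,w_n,\kappa_n\in(0,2^{-n-4})$ in this order, each small in terms of all earlier choices, and make the following definitions.
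\begin{itemize}
\item $X_n'$ is the union of the non-degenerate components of $X_n\setminus G(s_n,\delta_n)$, and $m_n$ is their number. We obtain $X_{n+1}$ by replacing each such component $I$ with the concentric closed interval of length $w_n<\diam(I)/3$.
\item $\varphi_{n+1}$ is continuous, agrees with $\varphi_n$ off the interior of $X_n'$, is locally constant on $X_n'\setminus X_{n+1}$, and is affine on each component of $X_{n+1}$.
\item $Y_n'$ is the union of the non-degenerate components of $Y_n\setminus G(w_n,\delta_n)$. We obtain $Y_{n+1}$ by replacing each such component $[c,d]$ with $[c+2\kappa_n,d-2\kappa_n]$.
\item The components $I\times[c,d]$ of $Z_n=X_n'\times Y_n'$ are the \textit{boxes} of generation $n$. The rectangles $I\times[c,c+\kappa_n]$ and $I\times[d-\kappa_n,d]$ are the \textit{lids} of generation $n$.
\end{itemize}
Let $d_n>0$ be the distance from $X_n\times Y_n$ to the lids of generations less than $n$, with $d_0=1$, and put $N_n=\lfloor\log_2(d_n/4s_n)\rfloor$. We impose four conditions.
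\begin{enumerate}[label=(E\arabic*)]
\item\label{x:weak} $\delta_nN_n\geq n$. This is arranged by the choice of $s_n$.
\item\label{x:thin} $m_nw_n\leq2^{-n}\delta_n^2$ and $m_n\omega(2w_n)\leq2^{-n}w_n$, by the choice of $w_n$.
\item\label{x:flat} The ratios of height to width of the lids of generation $n$ add up to at most $2^{-n}/400$, by the choice of $\kappa_n$.
\item\label{x:energy} $\|\varphi_{n+1}'\|_\infty^2\,|(X_{n+1}\times Y_n')\setminus Z_{n+1}|\leq2^{-n}/8$. This is arranged by the choice of $\kappa_n$ and $\delta_{n+1}$, since the area here is at most $\cH^1(Y_n'\setminus Y_{n+1})+4\delta_{n+1}$.
\end{enumerate}

Let $\Omega_n$ be the complement of $Z_n$ and the lids of generations less than $n$. These finitely connected domains increase to a domain $U$. The components of $U^c$ are the lids, each of which is isolated, and the points of $E=\bigcap_nZ_n$.

\step{The set $E$.}
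The set $E\subset X_{n+1}\times Y_n'$ is covered by at most $2m_n/w_n$ squares of side $w_n$. So $\cH^\omega(E)=0$ by \ref{x:thin}.

Let $h$ be a normalized conformal map of $\RS\setminus E$. For each component $I$ of $X_{n+1}$ consider the column $3I\times[-1,2]$. These columns are disjoint, and their union $\Sigma$ has area $9m_nw_n$. In each column choose a vertical crossing segment in each of the two outer thirds, and a horizontal crossing segment at a height in each component of $G(w_n,\delta_n)$ that lies in $[-1,2]$. Choose each segment so that the integral of $|h'|$ over it is at most the average over its allowed positions. The segments avoid $E$ and cut out non-overlapping rectangles $S$ of perimeter at most $10w_n$, whose interiors cover $E$. Moreover,
\[
\sum_S\int_{\partial S}|h'|\,ds\leq\frac{C}{\delta_nw_n}\int_{\Sigma\setminus E}|h'|\leq\frac{C(m_nw_n)^{1/2}}{\delta_nw_n}.
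\]
In Cauchy's formula for $h(z)-z$, where $|z|>10$, we may subtract a constant from $h$ on each $\partial S$. This gives $|h(z)-z|\leq C(m_nw_n)^{1/2}/\delta_n$, which tends to $0$ by \ref{x:thin}. Hence every conformal map of $\RS\setminus E$ is a M\"obius transformation, and in particular $E$ is conformally removable. By Ahlfors--Beurling \cite{AB}, a set with this property is negligible for extremal distance. Thus $E$ is $\CNED$.

\step{Points are mapped to points.}
Let $f$ be any normalized conformal map of $U$ and let $x\in E$. A point of $B(x,d_n)$ lies in $U$ if its real part is in $G(s_n,\delta_n)$ or its imaginary part is in $G(w_n,\delta_n)$. This disk contains the square annuli $\{r<\|z-x\|_\infty<2r\}$ with $r=2^ks_n$, $0\leq k<N_n$. On one of them the integral of $|f'|^2\chi_U$ is at most $C/N_n$. In that annulus, each side of a rectangle surrounding $x$ can be placed on a line of the above kind, in a set of positions of measure at least $\delta_nr/2$. By the Cauchy--Schwarz inequality, the boundary of some such rectangle has an image of length at most $C(\delta_nN_n)^{-1/2}$. This image surrounds $f^*(x)$, so $f^*(x)$ is a point by \ref{x:weak}.

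\step{A test function.}
Define $\varphi(z)=\varphi_0(\re z)$ outside $Z_0$ and $\varphi(z)=\varphi_{n+1}(\re z)$ on $Z_n\setminus Z_{n+1}$. The definitions match on the vertical sides of the boxes, and the horizontal sides lie in the lids. Hence $\varphi|_{\Omega_n\cap\C}$ has a Lipschitz extension to the closure of its domain, for each $n$. By \ref{x:energy}, $\int_{Z_0\cap U}|\nabla\varphi|^2\leq1/4$. Let $\psi=\zeta\varphi$, where $\zeta$ is smooth with compact support, $0\leq\zeta\leq1$, and $\zeta=1$ near $[0,1]^2$. The derivative $\partial_x$ of $\zeta(z)\varphi_0(\re z)$ has integral zero over $\C$ and equals $1$ on $Z_0$. Since $3/4\leq|Z_0|\leq1$, we obtain
\begin{equation}\label{e:test}
\int_U\partial_x\psi=-|Z_0|+\int_{Z_0\cap U}\partial_x\varphi\leq-\frac14.
\end{equation}

\step{The map.}
Assign to each lid its own shape. To the boxes of generation $n$ assign axis-parallel rectangles whose ratios of height to width add up to at most $1/200$. Let $f_n=u_n+iv_n$ be a corresponding map of $\Omega_n$, given by the Brandt--Harrington theorem. The image rectangles lie in $\br B(0,4)$, so by \ref{x:flat} their heights add up to at most $8/100$. The variation of $v_n$ on each boundary curve is twice the height of its image. By the Cauchy--Riemann equations and Stokes' theorem,
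\[
\left|\int_{\Omega_n}\nabla u_n\cdot\nabla\psi\right|=\left|\int_{\partial\Omega_n}\psi\,dv_n\right|\leq\frac{16}{100}.
\]
A subsequence of $f_n$ converges to a normalized conformal map $f$ of $U$. By \ref{n:area}, the functions $\chi_{\Omega_n}\nabla u_n$ are bounded in $L^2$ on the support of $\zeta$, so they converge weakly there to $\chi_U\nabla\re f$. Hence $|\int_U\nabla\re f\cdot\nabla\psi|\leq16/100$, and \eqref{e:test} shows that $f$ is not the identity.

By \ref{n:kernel}, the image of each lid is a homothetic rectangle or a point. It is not a point, since an isolated point would be a removable singularity of $f^{-1}$. We have already seen that the points of $E$ are mapped to points. This completes the proof of Proposition \ref{p:example}. \qed

\end{document}
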